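# Every worldsheet lies in one chart: a short proof of the Bunk–Waldorf theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunk and Waldorf proved that a bundle gerbe with connection and a family of D-branes functorially determine a smooth, invertible, superficial, reflection-positive open-closed field theory. We give a short proof. Any finitely many worldsheets lie in one open subset of the target on which the gerbe is trivial. On such a subset the theory is a phase times ordinary parallel transport, and Stokes' theorem shows that this formula is gauge covariant. Every axiom can therefore be checked for a trivial gerbe.

## 1. Introduction

We prove the main result of [BW], their Theorem 1. The terms are defined in §2.

**Theorem (Bunk–Waldorf).** *Every brane geometry $X=(\mathcal G,\mathcal E)$ on a target space $(M,Q)$ determines a smooth field theory*
$$Z_X:\mathrm{OCBord}_2(M,Q)\longrightarrow \mathrm{VBun}$$
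*with the following properties.*

1. *Its vector bundles are the transgression bundles of $X$, and its linear maps are given by the surface amplitudes. (These are constructions (a) and (b) of [BW], recalled in §6.)*
2. *It is invertible.*
3. *It is superficial, and in particular thin homotopy invariant.*
4. *It has a canonical positive reflection structure, which induces the hermitian metrics of the transgression bundles.*
5. *The assignment $X\mapsto Z_X$ extends to a functor from $\mathrm h_1\mathrm{TBG}(M,Q)$ to the groupoid of invertible, superficial, reflection-positive smooth field theories.*

### Previous work

Bunke, Turner and Willerton [BTW] treated closed strings, at the level of isomorphism classes. Amplitudes and state spaces for D-branes were developed in [Ka, GR, CJM, Ga]; see also [FSS]. The only proof of the full theorem that I know is the one in [BW], which is surveyed in [Bu].

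That proof trivialises the pullback of the gerbe separately on each string and each surface. It uses:

- diffeological bundles with superficial connections over loop and path spaces, from [W2, BW2];
- equivariant structures for diffeomorphism groups, and a descent theorem, to handle unparametrised strings;
- a case analysis of boundary components, and a proof of the gluing law by splitting and regrouping traces;
- a theorem on maps of rank one [BW2, Theorem C.1], which rests on dimension theory and a refinement of Sard's theorem.

### What is new

The proof below needs none of these. We trivialise the gerbe on large open subsets of the *target*, write down a whole field theory on each by one formula, and glue these theories.

Non-extended field theories do not in general glue over open covers of the target, because a bordism need not lie in any member of the cover (see the introduction of [GP]). Here every finite collection of bordisms does. Smoothness, the gluing law, reflection positivity and functoriality are then inherited from the trivial gerbe.

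The only results about gerbes that we use are the two basic facts (G1) and (G2) below, which [BW] also uses. No result of [BW] or [BW2] is assumed. Both halves of superficiality follow from one stronger property:

> **(3′)** If two worldsheets have the same source, target and brane boundary, and every 2-form on $M$ has the same integral over both, then $Z_X$ takes the same value on them.

The individual ingredients are known. Lemma 1 is a weak form of the "good neighbourhoods" of Simons and Sullivan [SS, Fact 2.1], who use them to evaluate differential cohomology classes on cycles. Han and Mathai [HM] use such neighbourhoods to trivialise gerbes near 2-spheres. We include an elementary proof. Formula (3) is the usual coupling of an open string to a 2-form and a Chan–Paton bundle, and it is standard that parallel transport is a one-dimensional field theory [BP]. The contribution here is the reduction of the entire theorem to these ingredients.

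## 2. Definitions

A *bundle* is a hermitian vector bundle with unitary connection, and isomorphisms of bundles preserve both structures. A *vector bundle* carries no extra structure. Forms are imaginary-valued, inner products are antilinear in the first slot, and boundaries are oriented by the outward normal. A bar denotes reversed orientation or complex conjugation.

We take the curvature of a connection $d-A$ on a line bundle to be $dA$, which matches the signs in [BW, §3.2]. For a line bundle $L$ on a compact oriented surface with corners,
$$\operatorname{hol}_L(\partial\Sigma)=\exp\int_\Sigma\operatorname{curv}L. \tag{1}$$
On a component with boundary, $L$ is topologically trivial and (1) is Stokes' theorem. On a closed component it is the integrality of the first Chern class.

### Bordisms

A *target space* is a manifold $M$ with a family $Q=(Q_i)_{i\in I}$ of submanifolds.

A *string* is a compact oriented 1-manifold $Y$ with a smooth map $f:Y\to M$ that is constant near each boundary point. Each boundary point has a label $i\in I$ and is mapped into $Q_i$.

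A *worldsheet* $Y_0\to Y_1$ is a compact oriented surface $\Sigma$ with corners, a smooth map $\sigma:\Sigma\to M$, and a decomposition
$$\partial\Sigma=Y_1\cup\overline{Y_0}\cup\overline C,\qquad \partial C=\partial Y_1\sqcup\overline{\partial Y_0}. \tag{2}$$
The strings $Y_0$ and $Y_1$ have disjoint collars, on which $\sigma$ extends their maps constantly in the normal direction. Each component of the *brane boundary* $C$ has a label $i$, agreeing with the labels of its endpoints, and is mapped into $Q_i$. Strings and worldsheets need not be connected.

For a cartesian space $U\cong\mathbb R^n$, the category $\mathrm{OCBord}_2(M,Q)(U)$ is formed in the same way from maps $U\times Y\to M$ and $U\times\Sigma\to M$. Morphisms are taken up to fibrewise diffeomorphisms preserving all the data. Composition is gluing, and the tensor product is disjoint union. Base change in $U$ makes this a presheaf of symmetric monoidal categories.

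A *constant cylinder* is $[0,1]\times Y$ with the map $f\circ\mathrm{pr}_Y$. Identities, associators, unitors and symmetries are constant cylinders. So is the pairing $h_Y:\overline Y\sqcup Y\to\emptyset$.

In [BW] the orientation of $Y$ is recorded by an orientation of $\mathbb R\oplus TY$ and an arrow of time. The opposite $\overline Y$ reverses the first, and the dual $Y^\vee$ reverses the second. Our formulas depend only on the resulting orientation of $Y$.

### Field theories

A *smooth field theory* $Z$ is a morphism of presheaves of symmetric monoidal categories from $\mathrm{OCBord}_2(M,Q)$ to the presheaf $\mathrm{VBun}$ of complex vector bundles.

- $Z$ is *invertible* if $Z(Y)$ has rank one when $\partial Y=\emptyset$, and $Z(\Sigma)$ is an isomorphism when $C=\emptyset$.
- $Z$ is *superficial* if $Z(\Sigma,\sigma)=Z(\Sigma,\sigma')$ whenever $\sigma$ and $\sigma'$ agree on the boundary and one of the following holds fibrewise: both have rank at most 1, or they are homotopic relative to the boundary through a homotopy of rank at most 2. The second case is *thin homotopy invariance*.
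- A *reflection structure* is a monoidal natural isomorphism $\alpha_Y:Z(\overline Y)\to\overline{Z(Y)}$, compatible with base change, such that $\overline{\alpha_Y}\,\alpha_{\overline Y}=1$. It is *positive* if the induced form $Z(h_Y)\circ(\alpha_Y^{-1}\otimes1)$ on $Z(Y)$ is positive definite.

The induced form is the one in [BW, §4.4], since $h_Y=\mathrm{ev}_Y\circ(\flat_Y\sqcup 1)$ in their notation. Isomorphisms of theories are monoidal natural isomorphisms compatible with base change and with the reflection structures.

### Brane geometries

Write $\mathcal I_B$ for the trivial gerbe with 2-form $B$. A *brane geometry* $X=(\mathcal G,\mathcal E)$ consists of a bundle gerbe $\mathcal G$ with connection on $M$ and 1-morphisms $\mathcal E_i:\mathcal G|_{Q_i}\to\mathcal I_{\omega_i}$.

A morphism $X\to X'$ in $\mathrm h_1\mathrm{TBG}(M,Q)$ is represented by an isomorphism $\mathcal A:\mathcal G\to\mathcal G'$ and 2-isomorphisms $\xi_i:\mathcal E_i\to\mathcal E_i'\circ\mathcal A$. Representatives are identified along 2-isomorphisms of $\mathcal A$ that commute with the $\xi_i$. Geometries and their morphisms restrict to open subsets.

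We use two standard facts.

**(G1)** [Mu, MS; W1, §3] A gerbe $\mathcal G$ has a Dixmier–Douady class in $H^3(M;\mathbb Z)$, natural under pullback. If this class vanishes, then $\mathcal G\cong\mathcal I_B$ for some $B$.

**(G2)** [W1, §3; NS] The category of 1-morphisms $\mathcal I_B\to\mathcal I_{B'}$ is equivalent to the category of bundles $E$ with $\frac1{\operatorname{rk}E}\operatorname{tr}\operatorname{curv}E=B'-B$. The equivalence respects pullback and takes composition to tensor product. (This is descent for vector bundles.)

An *untwisted geometry* $D=(B,E)$ on an open set $N\subset M$ consists of a 2-form $B$ on $N$ and bundles $E_i$ on $Q_i\cap N$. By (G2) it is a brane geometry with gerbe $\mathcal I_B$. Also by (G2), a morphism $D\to D'$ is an isomorphism class of *gauge transformations* $(L,\xi)$, where $L$ is a line bundle on $N$ and
$$\operatorname{curv}L=B'-B,\qquad \xi_i:E_i\xrightarrow{\ \cong\ }E_i'\otimes L.$$
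Composition is $(L',\xi')\circ(L,\xi)=(L'\otimes L,\ (\xi'\otimes1)\xi)$.

A *chart* of $X$ is an open set $N$ with an isomorphism $t:X|_N\to D$ to an untwisted geometry. A trivialisation $\mathcal T:\mathcal G|_N\to\mathcal I_B$ gives a chart: let $E_i$ be the bundle corresponding to $\mathcal E_i\circ\mathcal T^{-1}$, so that $\mathcal E_i\cong E_i\circ\mathcal T$.

## 3. Every worldsheet lies in one chart

**Lemma 1.** *Let $\sigma:\Sigma\to M$ be a smooth map from a compact surface with corners. Every class $\kappa\in H^3(M;\mathbb Z)$ vanishes on some open neighbourhood of $K=\sigma(\Sigma)$.*

*Proof.* Represent $\kappa$ by an alternating Čech 3-cocycle on an open cover of $M$. Since $K$ is compact, there are members $O_1,\dots,O_n$ of the cover (repetitions allowed) and smooth functions $u_j:M\to[0,1]$, supported in $O_j$, with $\max_j u_j=1$ on $K$. For $s\in(0,1)^n$ put $v_j=u_j+s_j$.

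Suppose that $v_j=v_k=v_l=v_m$ at a point of $K$, for four distinct indices. Then $(s_m-s_j,\,s_m-s_k,\,s_m-s_l)$ lies in the image of
$$(u_j-u_m,\ u_k-u_m,\ u_l-u_m)\circ\sigma:\Sigma\to\mathbb R^3.$$
A smooth image of a surface in $\mathbb R^3$ has measure zero, so this happens only for a null set of $s$. Fix $s$ such that no four of the $v_j$ agree at any point of $K$, and put
$$V_j=\{p\in O_j:\ v_k(p)\ge v_j(p)\text{ for at most three indices }k,\text{ counting }k=j\}.$$

- Each $V_j$ is open, because strict inequalities $v_k<v_j$ persist nearby.
- The $V_j$ cover $K$. Given $p\in K$, let $j$ maximise $v_j(p)$. Then $v_j(p)>1$, so $u_j(p)>0$ and $p\in O_j$. There are at most three maximisers, so $p\in V_j$.
- No four of the $V_j$ meet. At a common point, the index with the smallest value among the four would violate the defining condition.

So the cocycle restricts to zero on the cover $(V_j)$, and $\kappa$ vanishes on $\bigcup_jV_j$. ∎

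Using (G1), fix a trivialisation $\mathcal T_a$ on each open set $N_a\subset M$ where the Dixmier–Douady class of $\mathcal G$ vanishes. Let $t_a:X|_{N_a}\to D_a=(B_a,E_a)$ be the resulting chart. Replace strings by their constant cylinders and apply Lemma 1 to a disjoint union. This gives:

> **(∗)** Any finitely many strings and worldsheets have their images in a single $N_a$.

## 4. The theory in one chart

### Parallel transport

For a bundle $E$ on a finite set $S$ of signed points, put
$$E(S)=\bigotimes_{p\text{ positive}}E_p\ \otimes\bigotimes_{p\text{ negative}}\overline{E_p},\qquad E(\emptyset)=\mathbb C.$$
Then $E(\overline S)=\overline{E(S)}$, which the metric identifies with the dual of $E(S)$.

For a bundle $E$ on a compact oriented 1-manifold $C$, define $P_E(C)\in E(\partial C)$ as a tensor product over the components of $C$. An interval from $p$ to $q$ contributes its parallel transport, an element of $\operatorname{Hom}(E_p,E_q)=E_q\otimes\overline{E_p}$. A circle contributes the trace of its holonomy. If $\partial C=S_1\sqcup\overline{S_0}$, we also regard $P_E(C)$ as a linear map $E(S_0)\to E(S_1)$.

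**(P1)** $P_E(C)$ is invariant under isomorphisms of $(C,E)$, multiplicative under disjoint unions in $C$ and tensor products in $E$, and smooth in parameters. These are the usual properties of parallel transport and traces.

**(P2)** $P_E(\overline C)=\overline{P_E(C)}$. Reversing a path inverts its transport, and the inverse of a unitary map is its adjoint.

**(P3)** $P_E(C'\circ C)=P_E(C')\,P_E(C)$ for composable one-dimensional bordisms. The right side arises from $P_E(C')\otimes P_E(C)$ by one contraction at each gluing point. Perform these contractions one at a time. If the point joins two different intervals, the contraction composes their transports. If it joins the two ends of one interval, the contraction takes the trace. Both operations agree with the definition of $P_E$ on the glued manifold.

### The formula

Let $D=(B,E)$ be an untwisted geometry on $N$. We omit pullbacks from the notation, and $E$ means $E_i$ wherever the label is $i$. For strings and worldsheets in $N$, put
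$$Z_D(Y)=E(\partial Y),\qquad Z_D(\Sigma)=e^{-\int_\Sigma B}\,P_E(C):\ E(\partial Y_0)\to E(\partial Y_1). \tag{3}$$

**Lemma 2.** *$Z_D$ is an invertible smooth field theory on $N$. The identification $E(\overline{\partial Y})=\overline{E(\partial Y)}$ is a positive reflection structure, and it induces the tensor product metric on $E(\partial Y)$.*

*Proof.* Over any parameter manifold, $Z_D(Y)$ is a tensor product of pullbacks of the $E_i$ and $\overline{E_i}$, and $Z_D(\Sigma)$ is smooth by (P1). Both are invariant under diffeomorphisms and commute with base change.

The integral is additive under disjoint union and gluing. Hence $Z_D$ respects both operations, by (P1) and (P3). On a constant cylinder the integral is zero and $C$ consists of constant paths. So $Z_D$ sends identities, associators, unitors and symmetries to the corresponding maps of tensor products. For the same reason it sends $h_Y$ to the inner product $\overline{E(\partial Y)}\otimes E(\partial Y)\to\mathbb C$.

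Since $B$ is imaginary, (P2) gives $Z_D(\overline\Sigma)=\overline{Z_D(\Sigma)}$. Thus the stated identification is natural. It is plainly monoidal and involutive, and we have just computed its induced form.

Finally, $Z_D(Y)=\mathbb C$ if $\partial Y=\emptyset$, and $Z_D(\Sigma)$ is a phase if $C=\emptyset$. ∎

### Gauge covariance

Let $(L,\xi):D\to D'$ be a gauge transformation. Parallel transport *along the string* gives a unit vector $P_L(Y)$ in the line $L(\partial Y)$. Also, $\xi$ induces a unitary map $E(\partial Y)\to E'(\partial Y)\otimes L(\partial Y)$. Define a unitary map $g_Y:Z_D(Y)\to Z_{D'}(Y)$ by
$$\xi(v)=g_Y(v)\otimes P_L(Y). \tag{4}$$

**Lemma 3.** *The maps $g_Y$ form an isomorphism $Z_D\to Z_{D'}$ of smooth field theories with reflection structure. It depends only on the isomorphism class of $(L,\xi)$, and it respects identities and composition of gauge transformations.*

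*Proof.* By (P1), $g$ is smooth, monoidal, compatible with base change, and unchanged by isomorphisms of $(L,\xi)$. By (P2), $g_{\overline Y}=\overline{g_Y}$. The identity transformation gives $g=1$. For a composite,
$$(\xi'\otimes1)\xi(v)=g'_Yg_Y(v)\otimes P_{L'}(Y)\otimes P_L(Y)=g'_Yg_Y(v)\otimes P_{L'\otimes L}(Y).$$

It remains to prove naturality for a worldsheet $\Sigma:Y_0\to Y_1$. Both $P_L(C)P_L(Y_0)$ and $P_L(Y_1)$ are unit vectors in the line $L(\partial Y_1)$. By (P2), their inner product is the full contraction of
$$P_L(\overline C)\otimes P_L(\overline{Y_0})\otimes P_L(Y_1).$$
By (2), this contraction is $\operatorname{hol}_L(\partial\Sigma)$. Hence (1) gives
$$P_L(C)P_L(Y_0)=e^{-\int_\Sigma(B'-B)}\,P_L(Y_1).$$
Since $\xi$ preserves connections, for $v\in Z_D(Y_0)$ we obtain
$$\begin{aligned}\xi\big(Z_D(\Sigma)v\big)&=e^{-\int_\Sigma B}\;P_{E'}(C)g_{Y_0}(v)\otimes P_L(C)P_L(Y_0)\\&=e^{-\int_\Sigma B'}\;P_{E'}(C)g_{Y_0}(v)\otimes P_L(Y_1).\end{aligned}$$
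By (4), this says $g_{Y_1}Z_D(\Sigma)=Z_{D'}(\Sigma)\,g_{Y_0}$. ∎

**Remark 4.** Formulas (3) and (4), and the proof of Lemma 3, use only the pullbacks of the data to $Y$ or $\Sigma$. So they commute with shrinking $N$. They also apply to data given only on $Y$ or $\Sigma$, or on a family of these.

## 5. Gluing the charts

Write $Z_a=Z_{D_a}$. Let $\phi:X\to X'$ be a morphism, and let $a$ and $b$ be charts of $X$ and $X'$ respectively. Over $N_a\cap N_b$, Lemma 3 turns $t_b\,\phi\,t_a^{-1}$ into an isomorphism $g_{ba}(\phi):Z_a\to Z_b$. On common domains it gives
$$g_{cb}(\phi')\,g_{ba}(\phi)=g_{ca}(\phi'\phi),\qquad g_{aa}(1)=1. \tag{5}$$
For two charts of the same geometry, put $g_{ba}=g_{ba}(1)$.

**Values.** For a string $(Y,f)$, define
$$Z_X(Y)=\Big(\coprod_{a:\ f(Y)\subset N_a}Z_a(Y)\Big)\Big/\big(v\sim g_{ba}v\big).$$
The index set is nonempty by (∗). By (5), each map $Z_a(Y)\to Z_X(Y)$ is a bijection, and these maps give $Z_X(Y)$ a well-defined linear structure.

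Define $Z_X(\Sigma)$, the monoidal structure maps and the reflection maps $\alpha_Y$ to be those of $Z_a$, for any chart $a$ containing the worldsheet or strings concerned. Such a chart exists by (∗). The choice does not matter, because $g_{ba}$ is an isomorphism of theories with reflection structure on $N_a\cap N_b$.

**Smoothness.** For a family $f:U\times Y\to M$, put
$$U_a=\{x\in U: f(\{x\}\times Y)\subset N_a\}.$$
These sets are open because $Y$ is compact, and they cover $U$ by (∗). The vector bundles $Z_a(Y)$ over $U_a$ glue along the smooth cocycle $g_{ba}$. The result is a vector bundle over $U$ whose fibres are the spaces just defined.

A family of worldsheets likewise stays in one chart near each $x\in U$. So all the maps defined above are smooth, by Lemma 2. The base change isomorphisms are the identity on fibres. They are therefore natural and coherent, and they are smooth because they are smooth in each chart.

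**Axioms, invertibility and positivity.** Each axiom of a symmetric monoidal functor or of a reflection structure can be checked on fibres. So can invertibility and positivity. Each such check involves finitely many strings and worldsheets. By (∗) it takes place in one chart, where it holds by Lemma 2.

**Functoriality.** Given $\phi:X\to X'$, define $Z_\phi:Z_X(Y)\to Z_{X'}(Y)$ to be $g_{ba}(\phi)$, for any charts $a$ of $X$ and $b$ of $X'$ containing $Y$. By (5), this is independent of $a$ and $b$, and
$$Z_{\phi'\phi}=Z_{\phi'}Z_\phi,\qquad Z_1=1.$$
By (∗) for $X$ and for $X'$, any finitely many strings and worldsheets lie in some $N_a\cap N_b$, and so do nearby members of a family. Hence Lemma 3 shows that $Z_\phi$ is an isomorphism of smooth field theories with reflection structure.

Taking $\phi=1$ with two different choices of the $\mathcal T_a$ shows that $Z_X$ and $\alpha$ are independent of these choices, up to canonical isomorphism.

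**Superficiality.** We first prove (3′). Choose a chart $a$ containing both worldsheets. Multiplying $B_a$ by a cutoff function gives a 2-form on $M$ that equals $B_a$ near both images. So the phases in (3) agree. The factors $P_{E_a}(C)$ agree because the brane boundaries do. This proves (3′).

Now let $\sigma,\sigma':\Sigma\to M$ agree on $\partial\Sigma$, and let $\omega$ be a 2-form on $M$. If both maps have rank at most 1, then $\sigma^*\omega=\sigma'^*\omega=0$. If $H$ is a homotopy between them, relative to the boundary and of rank at most 2, then Stokes' theorem gives
$$\int_\Sigma\sigma'^*\omega-\int_\Sigma\sigma^*\omega=\int_{[0,1]\times\Sigma}H^*d\omega=0.$$
In both cases (3′) applies. For families, apply it on each fibre.

This proves the theorem, except for the identification with the constructions of [BW] asserted in parts 1 and 4.

## 6. Identification with transgression and surface amplitudes

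This is a comparison of definitions. It also shows that the constructions of [BW] are well defined.

Let $\mathcal S$ be a trivialisation $f^*\mathcal G\to\mathcal I_0$ over a string, or $\sigma^*\mathcal G\to\mathcal I_\rho$ over a worldsheet. Let $E^{\mathcal S}$ be the bundle on $\partial Y$ or on $C$ that corresponds to the $\mathcal E_i\circ\mathcal S^{-1}$. It is denoted $\Delta(\mathcal E_i,\mathcal S)$ in [BW].

As for charts, $\mathcal S$ gives an isomorphism $t_{\mathcal S}$ from the pullback of $X$ to untwisted data. Two trivialisations differ by the gauge transformation $t_{\mathcal S'}t_{\mathcal S}^{-1}$, whose line bundle $L$ satisfies $\mathcal S'\cong L\otimes\mathcal S$. Lemma 3 applies to it, by Remark 4.

**(a) State spaces** [BW, §§2.2–2.5]. For $Y=S^1$ or $[0,1]$, the fibre of the transgression bundle consists of classes $[\mathcal S,v]$ with $v\in E^{\mathcal S}(\partial Y)$.

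- On the circle, $v\in\mathbb C$ and the metric is $\overline vw$. The relation $(\mathcal S,v)\sim(\mathcal S',v')$ means $v=v'\operatorname{hol}_L(S^1)$. By (4), this says $v'=g_Y(v)$.
- On the interval, $v\in\operatorname{Hom}(E^{\mathcal S}_0,E^{\mathcal S}_1)$ and the metric is $\operatorname{tr}(v^*w)$. The relation says that $v$ and $v'$ correspond under a 2-isomorphism $\mathcal S\cong\mathcal S'$. Such a 2-isomorphism is a parallel unit section $\ell$ of $L$, and $P_L(Y)=\ell_1\otimes\overline{\ell_0}$. So this too says $v'=g_Y(v)$.

Other connected strings are parametrised, and reparametrisations $\tau$ act by $[\mathcal S,v]\mapsto[\tau^*\mathcal S,v]$. Disjoint unions go to tensor products. A section over $U$ is smooth if, locally in $U$, it is represented by a trivialisation over $U\times Y$ and a smooth $v$.

By the composition law in Lemma 3, each class has exactly one representative for each $\mathcal S$. Therefore
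$$Z_a(Y)\ni v\longmapsto[f^*\mathcal T_a,\,v] \tag{6}$$
is a linear bijection. It is independent of the parametrisation and compatible with the $g_{ba}$, so it is defined on $Z_X(Y)$.

In a family, $f^*\mathcal T_a$ is a trivialisation over $U_a\times Y$, and the map $g_Y$ comparing it with any other is smooth. Hence (6) is smooth in both directions. The two metrics above are the tensor product metric, so by Lemma 2 they are the forms induced by $\alpha$. This completes part 4.

**(b) Amplitudes** [BW, §§3.2, 5.1]. There the boundary of $\Sigma$ is oriented by the inward normal, so it is $Y_0\cup C\cup\overline{Y_1}$. Choose $\mathcal S:\sigma^*\mathcal G\to\mathcal I_\rho$ and product states $\psi_0$ on $Y_0$ and $\psi_1$ on $\overline{Y_1}$, represented with respect to $\mathcal S$. The amplitude is
$$e^{-\int_\Sigma\rho}\prod_{c\in\pi_0(\partial\Sigma)}z_c.$$
If $c$ is a closed string, $z_c$ is the number representing its state. If $c$ is a circle in $C$, it is the trace of the holonomy of $E^{\mathcal S}$. Otherwise it is the trace of the alternating composite of states and parallel transports around $c$. The linear map of [BW] is the one with these matrix elements, where states on $\overline{Y_1}$ and on $Y_1$ are paired by the trace.

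The product of the $z_c$ is the full contraction of $\psi_1\otimes P_{E^{\mathcal S}}(C)\otimes\psi_0$. So their linear map is
$$e^{-\int_\Sigma\rho}\,P_{E^{\mathcal S}}(C).$$
By Lemma 3, the map it induces on classes is independent of $\mathcal S$. For $\mathcal S=\sigma^*\mathcal T_a$ it is $Z_a(\Sigma)$. This proves part 1.

Finally, in [BW, §5.3] a morphism $(\mathcal A,\xi)$ acts by $[\mathcal S,v]\mapsto[\mathcal S\circ f^*\mathcal A^{-1},\xi(v)]$. With respect to these two trivialisations, the morphism is a gauge transformation with trivial line bundle, so (4) reads $g_Y=\xi$. Thus (6) also identifies our functor with theirs. ∎
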